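\documentclass[12pt]{amsart}

\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\calclayout

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Weinstein neighbourhoods of singular subspaces]{An $h$-principle for Weinstein neighbourhoods of singular subspaces}
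\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient homotopical condition for a diffeomorphism of coisotropic stratified subspaces to extend, after an isotopy, to a symplectomorphism of neighbourhoods. This weakens the hypotheses of a theorem of Karshon, Tukachinsky, and Zimhony on the singularities, on the characteristic directions, and on the forms. We also show that the isotopy in their theorem cannot be avoided, and we determine, for all locally connected closed subspaces, which diffeomorphisms extend without one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Normal form theorems}

A diffeomorphism between submanifolds of symplectic manifolds extends to a symplectomorphism of neighbourhoods exactly when its differential extends to a symplectic isomorphism of the ambient tangent bundles \cite{W71,W77}. For coisotropic submanifolds, it suffices that the diffeomorphism match the restricted forms \cite{Gotay}.

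Karshon, Tukachinsky, and Zimhony \cite{KTZ} obtained versions of these results for stratified subspaces that are \emph{smoothly locally trivial with conical fibers}. Their main result, \cite[Theorem~1]{KTZ}, concerns a stratified diffeomorphism $g:A_0\to A_1$ between such subspaces of $(M_0,\w_0)$ and $(M_1,\w_1)$. It assumes that the $A_i$ are \emph{strongly coisotropic} and that $g^*\w_1=\w_0$ \emph{as Zariski forms}, that is, on all the Zariski tangent spaces $T^Z_pA_0$. It concludes that $g$ is isotopic, through maps with the same properties, to the restriction of a symplectomorphism. Whether $g$ itself extends is left open there.

Equality as Zariski forms is a restrictive condition. At an isolated singular point, $T^Z_pA_0$ is often all of $T_pM_0$, and then the differential of $g$ at $p$ must be symplectic. Thus, unlike in Weinstein's theorem, a typical diffeomorphism of singular Lagrangians is not covered.

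\subsection{Results}

Throughout the paper, $(M_0,\w_0)$ and $(M_1,\w_1)$ are symplectic manifolds of the same dimension and $A_i\subset M_i$ are closed subsets. We say that a map $A_0\to A_1$ \emph{extends symplectically} if it is the restriction of a symplectomorphism between neighbourhoods of $A_0$ and $A_1$.

Our first theorem weakens all three hypotheses of \cite[Theorem~1]{KTZ}.
\begin{itemize}
\item Conical charts are replaced by dilations with arbitrary positive integer weights. We call such subspaces \emph{locally quasi-homogeneous} (Definition~\ref{def:qh}).
\item The characteristic spaces $(T^Z_pA_0)^{\w_0}$ need to be tangent to the strata only after taking a transverse slice. We call such subspaces \emph{tamely coisotropic} (Definition~\ref{def:tame}).
\item Equality of Zariski forms is replaced by a homotopy through forms that need not be closed. This condition is also necessary.
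\end{itemize}
Let $\Sigma\subset A_0$ be the set of points near which $\dim T^Z_pA_0$ is not constant.

\begin{mainTheorem}\label{thm:A}
Let $g:(A_0,\S_0)\to(A_1,\S_1)$ be a stratified diffeomorphism, where $(A_0,\S_0)$ is locally quasi-homogeneous and tamely coisotropic. The following are equivalent.
\begin{enumerate}
\item There is a smooth isotopy of stratified diffeomorphisms $g_t:A_0\to A_1$, with $g_0=g$ and with $g_t^*\w_1=\w_0$ on every stratum, such that $g_1$ extends symplectically.
\item There is a smooth family $\sigma_t$, $t\in[0,1]$, of $2$-forms on $M_0$, not necessarily closed, such that
\begin{enumerate}
\item $\sigma_0=\w_0$ and $\sigma_1=g^*\w_1$ as Zariski forms on $A_0$;
\item for each $p\in A_0$, the rank of $\sigma_t$ on $T^Z_pA_0$ is independent of $t$;
\item $\sigma_t=\w_0$ on every stratum.
\end{enumerate}
\end{enumerate}
Suppose that these conditions hold, and fix a Riemannian metric on $M_0$ and a neighbourhood $O$ of $\Sigma$. Then the isotopy can be chosen so that $g^{-1}\circ g_t$ fixes $A_0\setminus O$ pointwise and moves every point by a distance of at most $1$. If $g^*\w_1=\w_0$ as Zariski forms, then the same can also be arranged for every $g_t$.
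\end{mainTheorem}

When the $A_i$ are Lagrangian, every stratified diffeomorphism matches the forms on the strata. Theorem~\ref{thm:A} then identifies precisely the isotopy classes that contain the restriction of a symplectomorphism.

We deduce Theorem~\ref{thm:A} from a result that assumes no local model. In that generality there is a further invariant, which records integrals of local primitives of $\w_0$ along paths in $A_0$. We call $g$ \emph{admissible} if, near each point, $g^*\lambda_1=\lambda_0$ as Zariski forms for some local primitives $\lambda_i$ of $\w_i$, and if the characteristic spaces of $A_0$ lie in the kernel of $g^*\w_1$. Restrictions of symplectomorphisms are admissible. The linear spaces $\Lambda_p$ of $2$-forms on $T^Z_pA_0$ that appear below depend only on the germ of $(M_0,\w_0,A_0)$ at $p$; see Definition~\ref{def:null}.

\begin{mainTheorem}\label{thm:B}
Let $g:(A_0,\S_0)\to(A_1,\S_1)$ be an admissible stratified diffeomorphism, where $(A_0,\S_0)$ is locally connected and tamely coisotropic. The following are equivalent.
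\begin{enumerate}
\item The map $g$ is smoothly isotopic, through admissible stratified diffeomorphisms, to one that extends symplectically.
\item There is a smooth family $\sigma_t$ satisfying \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:A}, such that the restriction of $\sigma_t-\w_0$ to $T^Z_pA_0$ lies in $\Lambda_p$ for all $p$ and $t$.
\end{enumerate}
The additional assertions of Theorem~\ref{thm:A} about the isotopy hold here too.
\end{mainTheorem}

We next ask when $g$ itself extends. Under the hypotheses of \cite[Theorem~1]{KTZ} it need not, already for three lines in the plane (Example~\ref{ex:lines}). The obstruction there is local. Our third theorem shows that the only global obstruction is the one that is present for submanifolds. It requires no stratification.

\begin{mainTheorem}\label{thm:C}
Let $g:A_0\to A_1$ be a diffeomorphism of locally connected closed subspaces. Then $g$ extends symplectically if and only if
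\begin{enumerate}
\item near each point of $A_0$, the map $g$ is the restriction of a local symplectomorphism, and
\item there is a continuous symplectic bundle isomorphism $G:TM_0|_{A_0}\to TM_1|_{A_1}$ over $g$ that restricts to $D^Zg$ on $T^ZA_0$.
\end{enumerate}
If $A_0$ is coisotropic, then \textup{(1)} alone is necessary and sufficient.
\end{mainTheorem}

Finally, call $A_0$ \emph{locally semialgebraic} if near each of its points it is given by a semialgebraic set in some smooth chart. For such subspaces, with arbitrary singularities, the local condition can be tested on Taylor series, one point at a time.

\begin{mainTheorem}\label{thm:D}
Let $g:A_0\to A_1$ be a diffeomorphism, where $A_0$ is locally semialgebraic. Suppose that, for each $p\in A_0$, the map $g$ has a smooth extension $F_p$ near $p$ such that $F_p^*\w_1-\w_0$ vanishes to infinite order at $p$. Then condition~\textup{(1)} of Theorem~\ref{thm:C} holds. In particular, if $A_0$ is coisotropic, then $g$ extends symplectically.
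\end{mainTheorem}

Examples~\ref{ex:sectors}--\ref{ex:circles} show that neither tameness nor quasi-homogeneity can be deleted from Theorem~\ref{thm:A}, and that local connectedness cannot be deleted from Theorem~\ref{thm:C}. We do not claim that these are the weakest possible hypotheses.

\subsection{Applications}

\subsubsection{Existing normal form theorems}

Our results are related to earlier ones as follows.
\begin{enumerate}
\item Theorem~1 of \cite{KTZ} follows from Theorem~\ref{thm:A} with the constant family $\sigma_t=\w_0$. Indeed, its hypotheses imply ours by Lemma~\ref{lem:KTZ}, and they force $\dim M_0=\dim M_1$ by \eqref{eq:rank}. Theorem~2 of \cite{KTZ} follows from Theorem~\ref{thm:C} and Proposition~\ref{prop:local}. From \cite{KTZ} we take the method of patching extensions, and the idea of keeping the Moser vector field in the characteristic spaces. We do not need their recursion over strata, or the global retractions of \cite{Z}.
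\item Givental \cite{Giv} used Moser's trick \cite{Moser} to prove that germs of quasi-homogeneous Lagrangian varieties are stable under deformations of the symplectic form that keep them Lagrangian. The homotopy operator argument in Lemma~\ref{lem:qh}, and the case of germs in Corollary~\ref{cor:isolated}, go back to this work.
\item Domitrz, Janeczko, and Zhitomirskii \cite{DJZ04,DJZ08} showed that germs of quasi-homogeneous subsets are classified by the \emph{algebraic restriction} of the symplectic form. Proposition~\ref{prop:local} is essentially theirs, and Example~\ref{ex:lines} is an instance of their invariant. Theorem~\ref{thm:C} makes their criterion global, and Theorem~\ref{thm:D} gives a criterion without homogeneity.
\item \'Alvarez-Gavela, Eliashberg, and Nadler \cite{AGEN} proved that the neighbourhood of an arboreal Lagrangian is determined by its smooth type together with a discrete orientation structure. Theorem~\ref{thm:A} is a statement of the same kind that does not rest on a list of singularities.
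\end{enumerate}

\subsubsection{New normal form theorems}

Theorem~\ref{thm:A} applies to every Lagrangian with finitely many singular points, all quasi-homogeneous; cusps and open Whitney umbrellas are examples of such points. In this case condition~(2) reduces to linear algebra at the singular points, and the smooth type of the Lagrangian determines its neighbourhood up to finitely many possibilities (Corollary~\ref{cor:isolated}). The hypotheses of Theorem~\ref{thm:A} also hold for coisotropic submanifolds with corners, which need not be strongly coisotropic.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:ext} constructs smooth extensions of $g$. In Section~\ref{sec:poincare} we glue local primitives and prove Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:coiso}, and Theorem~\ref{thm:D} in Section~\ref{sec:formal}. Section~\ref{sec:examples} treats isolated singularities and contains the counterexamples.

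\section{Closed and stratified subspaces}\label{sec:prelim}

\subsection{Zariski tangents}

Let $A$ be a closed subset of a manifold $M$. A map defined on $A$, or on $A\times[0,1]$, is \textbf{smooth} if it locally extends to a smooth map on the ambient manifold. A \textbf{diffeomorphism} is a smooth bijection with a smooth inverse. We write $I$ for the smooth functions, defined on open subsets of $M$, that vanish on $A$. The \textbf{Zariski tangent} at $p\in A$ is
\[
W_p=T^Z_pA=\bigcap_{f\in I}\ker d_pf,\qquad\text{so that}\qquad \Ann W_p=\{d_pf: f\in I\}.
\]
If $F$ is a local extension of a smooth map $g$, then $D^Z_pg=D_pF|_{W_p}$ does not depend on $F$.

A form \textbf{vanishes along $A$} if it vanishes on $T_pM$ for every $p\in A$ in its domain. It \textbf{vanishes as a Zariski form} if its restriction to each $W_p$ is zero. If $\gamma$ vanishes along $A$, then its coefficients lie in $I$, so $d\gamma$ vanishes as a Zariski form. Moreover, for every smooth function $\rho$ we then have
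\begin{equation}\label{eq:leibniz}
d(\rho\gamma)=\rho\,d\gamma\quad\text{along }A.
\end{equation}
For families of forms, $d$ is always taken at a fixed value of the parameter.

Suppose that $f_1,\dots,f_r\in I$ and that the $d_pf_j$ form a basis of $\Ann W_p$. For $q\in A$ near $p$, the $d_qf_j$ are independent elements of $\Ann W_q$, and they form a basis if $\codim W_q=r$. Therefore the sets
\[
A^{(r)}=\{p\in A:\codim W_p\le r\}
\]
are closed, and the $W_p$ form a continuous vector bundle over each $A^{(r)}\setminus A^{(r-1)}$.

\subsection{Stratified subspaces}

A \textbf{stratified subspace} $(A,\S)$ is a closed subset $A$ with a locally finite partition $\S$ into embedded submanifolds, called strata, whose closures are unions of strata. We write $X_p$ for the stratum through $p$. A \textbf{stratified diffeomorphism} is a diffeomorphism that maps strata onto strata. A form vanishes \textbf{on a stratum} if its pullback to the stratum is zero.

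\begin{lemma}\label{lem:flow}
Let $\xi_t$ be a smooth time-dependent vector field on $M$ that is tangent to the strata. An integral curve of $\xi_t$ that meets $A$ is contained in a single stratum.
\end{lemma}
\begin{proof}
By uniqueness of integral curves, the set of times that the curve spends in a given stratum is open. These sets are disjoint, and their union is closed because $A$ is closed. The interval of definition is connected, so it equals one of them.
\end{proof}

\begin{definition}\label{def:qh}
A stratified subspace $(A,\S)$ is \textbf{locally quasi-homogeneous} if every $p\in A$ is the centre of a coordinate ball $U$ for which there are positive integers $w_1,\dots,w_n$ such that
\[
c_t(z_1,\dots,z_n)=(t^{w_1}z_1,\dots,t^{w_n}z_n)
\]
maps $X\cap U$ into $X$, for all $X\in\S$ and $t\in(0,1]$.
\end{definition}

Such a subspace is locally connected.

\subsection{Coisotropic subspaces}

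A closed subset $A$ of a symplectic manifold $(M,\w)$ is \textbf{coisotropic} if, for every $p\in A$, the \textbf{characteristic space} $K_p=W_p^\w$ is contained in $W_p$. In this case
\begin{equation}\label{eq:rank}
\operatorname{rank}(\w|_{W_p})=2\dim W_p-\dim M.
\end{equation}
The space $K_p$ consists of the values at $p$ of the Hamiltonian vector fields of the functions in $I$. A coisotropic stratified subspace is \textbf{Lagrangian} if its strata are isotropic.

\begin{definition}\label{def:tame}
A coisotropic stratified subspace $(A,\S)$ is \textbf{tamely coisotropic} if every $p\in A$ has a neighbourhood $U$ and a smooth map $s:U\to\R^m$, for some $m\geq0$, such that
\[
D_ps(K_p)=\R^m\qquad\text{and}\qquad K_q\cap\ker D_qs\subset T_qX_q\quad\text{for all }q\in A\cap U.
\]
\end{definition}

\begin{lemma}\label{lem:tame}
Let $(A,\S)$ be coisotropic. Suppose that there is a closed subset $B\subset A$ such that $\dim W_q$ is a locally constant function on $B$, and $K_q\subset T_qX_q$ for all $q\in A\setminus B$. Then $(A,\S)$ is tamely coisotropic.
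\end{lemma}
\begin{proof}
If $p\notin B$, take $m=0$. If $p\in B$, choose $s$ so that $D_ps:K_p\to\R^m$ is an isomorphism. The $K_q$ form a continuous vector bundle over $B$ near $p$, so $K_q\cap\ker D_qs=0$ for $q\in B$ near $p$.
\end{proof}

The lemma applies when all the non-open strata are points, with $B$ the set of these points. It also applies to submanifolds with corners, with $B=A$.

We recall the hypotheses of \cite{KTZ}. \emph{Smooth local triviality with conical fibers} means that each $p\in A$ has a chart in which $X_p$ is $\R^k\times\{0\}$ and every other nearby stratum is the product of $\R^k$ with a set invariant under multiplication by $t\in(0,1]$. \emph{Strongly coisotropic} means coisotropic, with $K_q\subset T_qX_q$ whenever $X_q$ is not closed.

\begin{lemma}\label{lem:KTZ}
A stratified subspace with these two properties is locally quasi-homogeneous and tamely coisotropic.
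\end{lemma}
\begin{proof}
Definition~\ref{def:qh} holds with all the weights equal to $1$. Translations along $\R^k$ show that $\dim W_q$ is locally constant on each stratum. The closed strata form a locally finite family of disjoint closed sets, so Lemma~\ref{lem:tame} applies to their union.
\end{proof}

\begin{definition}\label{def:null}
Let $A$ be coisotropic. A $1$-form $\beta$ is \textbf{null} if, at every $q\in A$ in its domain,
\[
\beta|_{W_q}=0\qquad\text{and}\qquad d\beta(K_q,W_q)=0.
\]
For $p\in A$, we set $\Lambda_p=\{d\beta|_{W_p}:\beta\text{ is a null form defined near }p\}$.
\end{definition}

A $1$-form that vanishes along $A$ is null. If $\beta$ is null and $\rho$ is a smooth function, then $d\rho\wedge\beta$ vanishes as a Zariski form, so $\rho\beta$ is null.

\begin{lemma}\label{lem:linear}
Let $\tau$ be a $2$-form on a finite-dimensional vector space $V$. Suppose that the kernel $K$ of its restriction to a subspace $W$ satisfies $\dim K=\codim W$. Then $\tau$ is non-degenerate if and only if $k\mapsto\tau(k,\cdot)\in V^*$ is injective on $K$.
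\end{lemma}
\begin{proof}
Necessity is clear. If the map is injective, then its image is $\Ann W$, by dimension. A vector in $\ker\tau$ is annihilated by this image, so it lies in $W$. It therefore lies in $K$, and so it is zero.
\end{proof}

\section{Extending diffeomorphisms to neighbourhoods}\label{sec:ext}

From now on $g:A_0\to A_1$ is a diffeomorphism. When $g$ is under discussion, $I$, $W_p$, $K_p$, and $\Lambda_p$ refer to $A_0$. An \textbf{extension} of $g$ is a smooth map from an open subset of $M_0$ to $M_1$ that agrees with $g$ on the points of $A_0$ in its domain. Parts (2) and (3) of the next lemma are from \cite[Section~3]{KTZ}.

\begin{lemma}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item Every linear map $T_pM_0\to T_{g(p)}M_1$ that extends $D_p^Zg$ is the differential at $p$ of an extension of $g$.
\item Let $F_i$ be extensions whose domains cover $A_0$. There is an extension $F$, defined near $A_0$, such that for each $q\in A_0$ the map $D_qF$ is a convex combination of the maps $D_qF_i$.
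\item If an extension is defined near $A_0$ and its differential is invertible along $A_0$, then it restricts to a diffeomorphism between neighbourhoods of $A_0$ and $A_1$.
\item If $F$ and $F'$ are extensions defined near $p\in A_0$, then $F^*\w_1-F'^*\w_1$ has, near $p$, a primitive that vanishes along $A_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), work in a chart of $M_1$, and add to any extension a suitable sum $\sum f_jv_j$, with $f_j\in I$ and constant vectors $v_j$.

For (2), embed $M_1$ in a Euclidean space, and let $\pi$ be the projection of a tubular neighbourhood. Take $F=\pi(\sum\rho_iF_i)$ for a partition of unity $\rho_i$. At $q\in A_0$ all the $F_i(q)$ coincide and $\sum d\rho_i=0$, so $D_qF=\sum\rho_i(q)D_qF_i$.

Part (3) is the inverse function theorem along a closed subset, \cite[Lemma~3.9]{KTZ}.

For (4), let $F_s=(1-s)F'+sF$ in a chart of $M_1$. The homotopy formula gives the primitive $\int_0^1\w_1(\partial_sF_s,DF_s\,\cdot)\,ds$, and $\partial_sF_s=0$ on $A_0$.
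\end{proof}

For coisotropic $A_0$, the definition in the introduction says that $g$ is \textbf{admissible} if and only if, near each point of $A_0$, the form $F^*\w_1-\w_0$ has a null primitive. By (4), this does not depend on the extension $F$.

We will use Witt's theorem: an isomorphism between subspaces of symplectic vector spaces of equal dimension that preserves the restricted forms extends to a symplectic isomorphism.

\begin{proposition}\label{prop:convex}
Let $\tau$ be a continuous non-degenerate $2$-form on $TM_0|_{A_0}$. Suppose that every $W_p$ is $\tau$-coisotropic and that $\tau=g^*\w_1$ on $W_p$. Then $g$ extends to a diffeomorphism $F$ of neighbourhoods such that $(1-s)\tau+sF^*\w_1$ is non-degenerate along $A_0$ for all $s\in[0,1]$.
\end{proposition}
\begin{proof}
Fix a continuous $\tau$-compatible complex structure $J$ on $TM_0|_{A_0}$. By Witt's theorem and Lemma~\ref{lem:ext}(1), for each $p\in A_0$ there is an extension $F_p$ with $F_p^*\w_1=\tau$ on $T_pM_0$. Shrink its domain so that $F_p^*\w_1(v,Jv)>0$ for all non-zero vectors $v$ based at points of $A_0$ in the domain.

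Let $F$ be obtained from the $F_p$ by Lemma~\ref{lem:ext}(2). Fix $q\in A_0$, and write $D_qF=\sum\rho_iD_qF_{p_i}$ as a convex combination. Let $k\ne0$ lie in $W_q^\tau\subset W_q$. All the extensions have the same derivative on $k$, so
\[
F^*\w_1(k,Jk)=\w_1\Bigl(D^Z_qg(k),\sum\rho_iD_qF_{p_i}(Jk)\Bigr)=\sum\rho_i\,F_{p_i}^*\w_1(k,Jk)>0.
\]
Thus $(1-s)\tau+sF^*\w_1$ agrees with $\tau$ on $W_q$ and is positive on $(k,Jk)$. By Lemma~\ref{lem:linear}, it is non-degenerate. The case $s=1$ shows that $D_qF$ is invertible, and Lemma~\ref{lem:ext}(3) applies.
\end{proof}

\section{Relative Poincar\'e Lemma and Moser's trick}\label{sec:poincare}

In this section we prove a relative Poincar\'e Lemma that uses no retraction, and deduce Theorem~\ref{thm:C}.

\subsection{Gluing local primitives}

\begin{lemma}\label{lem:sard}
Let $A\subset M$ be closed and locally connected. If $h$ is a smooth function and $dh$ vanishes as a Zariski form, then $h$ is locally constant on $A$.
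\end{lemma}
\begin{proof}
Near a point of $A^{(r)}\setminus A^{(r-1)}$, choose $f_1,\dots,f_r\in I$ with independent differentials, and let $N$ be their common zero set. At the nearby points $q\in A^{(r)}\setminus A^{(r-1)}$ we have $T_qN=W_q$, so these are critical points of $h|_N$. Countably many such sets of critical points cover $A$. By Sard's theorem, $h(A)$ has measure zero. Hence $h$ is constant on every connected subset of $A$.
\end{proof}

We recall that a section of a sheaf over a closed subset of a manifold extends to a neighbourhood \cite[Th\'eor\`eme~II.3.3.1]{Godement}. So, to define a form near $A$, it suffices to give its germs at the points of $A$, in such a way that a representative of each germ also represents the germs at nearby points of $A$.

\begin{lemma}[Relative Poincar\'e Lemma]\label{lem:glue}
Let $A\subset M$ be closed and locally connected, and let $\alpha$ be a $2$-form defined near $A$. Suppose that, near each point of $A$, the form $\alpha$ has a primitive that vanishes as a Zariski form. Then it has such a primitive on a neighbourhood of $A$. The same holds for primitives that vanish along $A$ and, if $A$ is coisotropic, for null primitives.
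\end{lemma}
\begin{proof}
Take a locally finite family of open sets $U_i$ covering $A$, with primitives $\beta_i$ on $U_i$. Take functions $\rho_i$, supported in $U_i$, whose sum is $1$ near $A$. By Lemma~\ref{lem:sard}, at each point of $A\cap U_i\cap U_k$ there is a unique germ $h_{ik}\in I$ with $dh_{ik}=\beta_i-\beta_k$. Uniqueness gives $h_{ik}-h_{jk}=h_{ij}$. It follows that the germ
\[
\beta=\beta_i-d\sum_k\rho_kh_{ik}
\]
is independent of $i$. These germs define a primitive of $\alpha$ near $A$. By \eqref{eq:leibniz}, we have $\beta=\sum_k\rho_k\beta_k$ along $A$, so $\beta$ inherits either vanishing property from the $\beta_k$. The additional condition for being null involves only $d\beta=\alpha$.
\end{proof}

\subsection{Moser's trick}

\begin{lemma}\label{lem:moser}
Let $\beta$ be a $1$-form that is defined near $A_0$ and vanishes along $A_0$. Suppose that $\Omega_t=\w_0+t\,d\beta$ is non-degenerate along $A_0$ for all $t\in[0,1]$. Then there is a diffeomorphism $\varphi$ between neighbourhoods of $A_0$ that fixes $A_0$ pointwise and satisfies $\varphi^*\Omega_1=\w_0$.
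\end{lemma}
\begin{proof}
Define $\xi_t$ near $A_0$ by $\iota_{\xi_t}\Omega_t=-\beta$. It vanishes on $A_0$, so its flow $\varphi_t$ exists up to time $1$ on a neighbourhood of $A_0$. By Cartan's formula, $\varphi_t^*\Omega_t$ is independent of $t$.
\end{proof}

We say that $A_0$ is \textbf{smoothly contractible at $p$} if every neighbourhood $U$ of $p$ contains a neighbourhood $U'$ with a smooth homotopy $R_t:U'\to U$, from a constant map to the inclusion, such that $R_t(A_0\cap U')\subset A_0$. This holds for locally quasi-homogeneous subspaces.

\begin{proposition}[cf.\ \cite{DJZ04,DJZ08}]\label{prop:local}
Let $F$ be an extension of $g$ near $p\in A_0$. The following are equivalent.
\begin{enumerate}
\item Near $p$, the map $g$ is the restriction of a local symplectomorphism.
\item Near $p$, the form $F^*\w_1-\w_0$ has a primitive that vanishes along $A_0$.
\end{enumerate}
If $A_0$ is smoothly contractible at $p$, then they are also equivalent to the following.
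\begin{enumerate}[resume]
\item Near $p$, we have $F^*\w_1-\w_0=\alpha+d\gamma$, where $\alpha$ and $\gamma$ vanish along $A_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ext}(4), condition (2) does not depend on $F$, so (1) implies (2). Conversely, (2) gives $g^*\w_1=\w_0$ on $W_p$. By Witt's theorem and Lemma~\ref{lem:ext}(1), we may take $D_pF$ to be symplectic. Lemma~\ref{lem:moser} then applies in a small neighbourhood of $p$, and $F\circ\varphi$ proves (1).

Clearly (2) implies (3). In (3) the form $\alpha$ is closed. Given a contraction $R_t$, the primitive $\int_0^1\alpha(\partial_tR_t,DR_t\,\cdot)\,dt$ of $\alpha$ vanishes along $A_0$. Adding $\gamma$ to it gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Both conditions are evidently necessary. Assume (1). We first extend $g$ to a diffeomorphism $F$ of neighbourhoods such that $(1-t)\w_0+tF^*\w_1$ is non-degenerate along $A_0$ for all $t\in[0,1]$.

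Condition (1) implies that $g^*\w_1=\w_0$ as Zariski forms. So, if $A_0$ is coisotropic, Proposition~\ref{prop:convex} with $\tau=\w_0$ provides $F$. Otherwise, assume (2). Choose a continuous $\eps>0$ on $A_0$ such that $(1-t)\w_0+tL^*\w_1$ is non-degenerate whenever $t\in[0,1]$ and $L$ is a linear map with $|L-G_q|<\eps(q)$. By Lemma~\ref{lem:ext}(1) and the continuity of $G$, every point has a local extension whose differential is $\eps$-close to $G$ along $A_0$. This condition is convex, so Lemma~\ref{lem:ext}(2) and~(3) provide $F$.

By Proposition~\ref{prop:local} and Lemma~\ref{lem:glue}, we have $F^*\w_1=\w_0+d\beta$ near $A_0$, where $\beta$ vanishes along $A_0$. Let $\varphi$ be given by Lemma~\ref{lem:moser}. Then $F\circ\varphi$ is a symplectomorphism that extends $g$.
\end{proof}

\section{An $h$-principle for coisotropic stratified subspaces}\label{sec:coiso}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. Starting from the family $\sigma_t$, we proceed as follows.
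\begin{enumerate}
\item Make the forms non-degenerate on the ambient tangent spaces.
\item Approximate them by closed forms that differ from $\w_0$ by differentials of null forms.
\item Apply Moser's trick with a vector field that is small and tangent to the strata.
\end{enumerate}
We abbreviate $M=M_0$ and $A=A_0$, assume that $A$ is coisotropic, and fix a Riemannian metric on $M$.

\subsection{Approximation by exact forms}

Approximating arbitrary forms by exact ones near a polyhedron of positive codimension is a standard step in Gromov's $h$-principles; see \cite[Section~4.7]{EM}. We need a version in which the primitives are constrained along $A$.

\begin{lemma}\label{lem:approx}
Let $C\subset A$ be closed, let $\eps:C\to(0,\infty)$ be continuous, and let $\delta_t$, $t\in[0,1]$, be a continuous family of $2$-forms on $TM|_C$.
\begin{enumerate}
\item If $\delta_t|_{W_p}=0$ for all $p\in C$ and all $t$, then there is a smooth family of $1$-forms $\gamma_t$ on $M$, vanishing along $A$, with $|d\gamma_t-\delta_t|<\eps$ on $C$.
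\item If $\delta_t|_{W_p}\in\Lambda_p$ for all $p\in C$ and all $t$, then there is a smooth family of null forms $\beta_t$ on $M$ with $|d\beta_t-\delta_t|<\eps$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), fix $(p,t)\in C\times[0,1]$. Since $\delta_t(p)\in\Ann W_p\wedge T_p^*M$, we can write $\delta_t(p)=\sum d_pf_j\wedge\eta_j(p)$, with $f_j\in I$ and $1$-forms $\eta_j$. The form $\sum f_j\eta_j$ vanishes along $A$, and its differential is $\eps$-close to $\delta$ near $(p,t)$ in $C\times[0,1]$. Combine these forms by a partition of unity on $M\times[0,1]$, using the zero form on the complement of $C\times[0,1]$. By \eqref{eq:leibniz}, the estimate is preserved.

For (2), fix $(p,t)$ again and choose a null form whose differential agrees with $\delta_t$ on $W_p$. After adding a form $\sum f_j\eta_j$ as above, its differential agrees with $\delta_t$ on $T_pM$. In this way we obtain local null forms $\beta^i$ and a partition of unity $\rho_i$ with $|\sum\rho_i\,d\beta^i-\delta_t|<\eps/2$ on $C\times[0,1]$. The family $\beta_t'=\sum\rho_i\beta^i$ is null, and
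\[
d\beta'_t=\sum\rho_i\,d\beta^i+\sum d\rho_i\wedge\beta^i.
\]
The last sum may be large, but it vanishes as a Zariski form. By (1), it is $\eps/2$-close on $C$ to $d\gamma_t$, for some $\gamma_t$ that vanishes along $A$. Take $\beta_t=\beta_t'-\gamma_t$.
\end{proof}

\subsection{Non-degenerate representatives}

\begin{lemma}\label{lem:lift}
Let $\sigma_t$ be a smooth family of $2$-forms on $M$. Suppose that $\sigma_0=\w_0$ as Zariski forms, and that the kernel of $\sigma_t|_{W_p}$ is $K_p$ for all $p\in A$ and all $t$. Then there is a smooth family $\tau_t$, non-degenerate along $A$, such that $\tau_0=\w_0$ and $\tau_t=\sigma_t$ as Zariski forms.
\end{lemma}
\begin{proof}
We start with $\tau_t=\w_0+\sigma_t-\sigma_0$, and make it non-degenerate along $A^{(r)}$ by induction on $r$. Note that $A^{(-1)}=\emptyset$ and $A^{(\dim M)}=A$.

Suppose that $\tau_t$ is non-degenerate along $A^{(r-1)}$. The set $V$ of points of $A$ at which $\tau_t$ is non-degenerate for all $t$ is open in $A$. Choose a continuous $\chi:A\to[0,1]$ that equals $1$ near $A^{(r-1)}$ and vanishes outside $V$. Since $\tau_0=\w_0$, the form $\tau_{\chi(p)t}(p)$ is non-degenerate for all $p\in A$ and all $t$.

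For $p\in A^{(r)}\setminus A^{(r-1)}$, let $\pi:T_pM\to K_p$ be the orthogonal projection, which is continuous in $p$ on this set. Put
\[
e_t=\tau_{\chi(p)t}(p)-\tau_t(p),\qquad \delta_t(u,v)=e_t(\pi u,v)-e_t(\pi v,u).
\]
We have $\delta_0=0$. Also, $\delta_t$ vanishes near $A^{(r-1)}$, so it extends by zero to a continuous family on $A^{(r)}$. Since $e_t(K_p,W_p)=0$, the form $\delta_t$ vanishes on $W_p$, and $\delta_t(k,\cdot)=e_t(k,\cdot)$ for $k\in K_p$. Hence
\[
(\tau_t+\delta_t)(k,\cdot)=\tau_{\chi(p)t}(k,\cdot)\qquad\text{for }k\in K_p.
\]
By Lemma~\ref{lem:linear} and the induction hypothesis, $\tau_t+\delta_t$ is non-degenerate along $A^{(r)}$.

Apply Lemma~\ref{lem:approx}(1) to $\delta_t$, with $C=A^{(r)}$. The family $\tau_t+d\gamma_t-d\gamma_0$ is $2\eps$-close to $\tau_t+\delta_t$ on $A^{(r)}$, so it is non-degenerate there if $\eps$ is small enough. It starts at $\w_0$, and it agrees with $\tau_t$ as a Zariski form. This completes the induction step.
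\end{proof}

\subsection{Moser's trick along the strata}

\begin{proposition}\label{prop:moser}
Assume that $(A,\S)$ is tamely coisotropic, and let $O$ be a neighbourhood of $\Sigma$. Let $\beta_t$ be a smooth family of null forms near $A$, with $\beta_0=0$, such that $\Omega_t=\w_0+d\beta_t$ is non-degenerate along $A$. Then there is a smooth family of open embeddings $\varphi_t$ of a neighbourhood of $A$ into $M$ such that
\begin{enumerate}
\item $\varphi_0=\Id$ and $\varphi_t^*\Omega_t=\w_0$;
\item $\varphi_t$ maps each stratum onto itself, and $D\varphi_t(K_p)=K_{\varphi_t(p)}$ for $p\in A$;
\item $\varphi_t$ fixes $A\setminus O$ pointwise, and moves the points of $A$ by a distance of at most $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Replace $M$ by a neighbourhood of $A$ on which all the $\Omega_t$ are symplectic, and enlarge the metric so that it is complete. Since $\beta_t$ is null, $\Omega_t(K_q,W_q)=0$. By dimension,
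\begin{equation}\label{eq:K}
W_q^{\Omega_t}=K_q\qquad\text{for all }q\in A\text{ and all }t.
\end{equation}
Given a smooth family $h_t\in I$, define $\xi_t$ by
\begin{equation}\label{eq:xi}
\iota_{\xi_t}\Omega_t=dh_t-\partial_t\beta_t.
\end{equation}
The right-hand side vanishes as a Zariski form, so $\xi_t(q)\in K_q$ for $q\in A$. We claim that $h_t$ can be chosen so that, at the points of $A$,
\begin{equation}\label{eq:goal}
\xi_t(q)\in T_qX_q,\qquad|\xi_t(q)|\le1,\qquad\text{and}\qquad\xi_t(q)=0\ \text{ if }q\notin O.
\end{equation}
By \eqref{eq:leibniz}, combining local choices of $h_t$ by a partition of unity on $M\times[0,1]$ produces, along $A$, the corresponding convex combination of the vector fields. The conditions \eqref{eq:goal} are convex. So it suffices to prove the claim near a given $(p,t_0)\in A\times[0,1]$.

If $p\in\Sigma$, take $s:U\to\R^m$ as in Definition~\ref{def:tame}, with $A\cap U\subset O$. If $p\notin\Sigma$, take $s$ such that $D_ps:K_p\to\R^m$ is an isomorphism; then $K_q\cap\ker D_qs=0$ for all $q\in A$ near $p$.

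Choose $f_0\in I$ with $d_pf_0=\partial_t\beta_t(p)$ at $t=t_0$. Let $\zeta^0_t$ be the $\Omega_t$-dual of $df_0-\partial_t\beta_t$, so that $\zeta^0_{t_0}(p)=0$. By \eqref{eq:K}, we can choose $f_1,\dots,f_m\in I$ such that the $\Omega_t$-duals $\zeta_t^j$ of $df_j$ are mapped by $Ds$ to a basis of $\R^m$ at $(p,t_0)$. Near $(p,t_0)$ there are then unique smooth functions $a_j$ with
\[
Ds\Bigl(\zeta_t^0+\sum_{j=1}^ma_j\zeta_t^j\Bigr)=0,
\]
and $a_j(p,t_0)=0$. Set $h_t=f_0+\sum a_jf_j$. Along $A$ we have $\xi_t=\zeta^0_t+\sum a_j\zeta_t^j$. This vector lies in $K_q\cap\ker D_qs$, and it vanishes at $(p,t_0)$. Hence \eqref{eq:goal} holds near $(p,t_0)$, which proves the claim.

By Lemma~\ref{lem:flow}, an integral curve of $\xi_t$ that meets $A$ at any time stays in one stratum. Its speed is at most $1$, so by completeness it is defined on all of $[0,1]$. Therefore the flow $\varphi_t$ is defined on a neighbourhood of $A$, maps each stratum onto itself, and satisfies (3). By \eqref{eq:xi},
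\[
\frac{d}{dt}\varphi_t^*\Omega_t=\varphi_t^*\bigl(d\,\partial_t\beta_t+d\,\iota_{\xi_t}\Omega_t\bigr)=0,
\]
which gives (1). Finally, $D\varphi_t$ maps $W_p$ onto $W_{\varphi_t(p)}$. By (1) and \eqref{eq:K}, it maps $K_p$ onto $K_{\varphi_t(p)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (1), and let $g_t$ be the isotopy. Extend it locally, pull back $\w_1$, and use a partition of unity. This gives a smooth family $\sigma_t$ with $\sigma_t=g_{1-t}^*\w_1$ as Zariski forms, so condition (a) holds. Since $g_1$ extends symplectically, $A_1$ is coisotropic. The maps $D^Zg_t$ are isomorphisms, so (b) follows from \eqref{eq:rank}. Since the $g_t$ are admissible, $(\sigma_t-\w_0)|_{W_p}\in\Lambda_p$. This proves (2).

Assume (2). Every element of $\Lambda_p$ has $K_p$ in its kernel. Hence, by (a) and (b), the kernel of $\sigma_t|_{W_p}$ is exactly $K_p$. Let $\tau_t$ be given by Lemma~\ref{lem:lift}. Since $\dim K_p=\codim W_p$, each $W_p$ is $\tau_1$-coisotropic. Let $F$ be given by Proposition~\ref{prop:convex} for $\tau=\tau_1$. Follow the path $\tau_t$ by the segment from $\tau_1$ to $F^*\w_1$. We obtain a continuous path $\tau'_t$ of non-degenerate forms on $TM|_A$ with
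\[
\tau'_0=\w_0,\qquad\tau'_1=F^*\w_1,\qquad(\tau'_t-\w_0)|_{W_p}\in\Lambda_p.
\]

Choose a continuous $\eps>0$ on $A$ such that, for all $p$ and $t$, every form within $\eps(p)$ of $\tau_t'(p)$ is non-degenerate. Lemma~\ref{lem:approx}(2) gives null forms $\beta_t'$ with $|\w_0+d\beta'_t-\tau'_t|<\eps$ on $A$. Since $g$ is admissible, Lemma~\ref{lem:glue} gives a null form $\beta$ with $F^*\w_1=\w_0+d\beta$ near $A$.

Concatenate the segment from $0$ to $\beta_0'$, the path $\beta'_t$, and the segment from $\beta_1'$ to $\beta$. After reparametrization, this is a smooth family of null forms $\beta_t$ with $\beta_0=0$ and $\beta_1=\beta$. On the two segments, $\Omega_t=\w_0+d\beta_t$ stays $\eps$-close to $\tau_0'$ and to $\tau_1'$, respectively. So $\Omega_t$ is non-degenerate along $A$ for all $t$.

Let $\varphi_t$ be given by Proposition~\ref{prop:moser}, and put $g_t=g\circ\varphi_t|_A$. This is an isotopy of stratified diffeomorphisms, with extensions $F\circ\varphi_t$. We have
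\begin{equation}\label{eq:final}
(F\circ\varphi_t)^*\w_1=\varphi_t^*\bigl(\Omega_t+d(\beta-\beta_t)\bigr)=\w_0+d\,\varphi_t^*(\beta-\beta_t).
\end{equation}
Since $D\varphi_t$ preserves the spaces $W_p$ and $K_p$, the form $\varphi_t^*(\beta-\beta_t)$ is null. Thus every $g_t$ is admissible. For $t=1$, equation \eqref{eq:final} says that $F\circ\varphi_1$ is a symplectomorphism. This proves (1), and Proposition~\ref{prop:moser}(3) gives the stated control on the isotopy.

Finally, suppose that $g^*\w_1=\w_0$ as Zariski forms. In this case take $F$ from Proposition~\ref{prop:convex} with $\tau=\w_0$, and use $\beta_t=t\beta$. Then $d(\beta-\beta_t)$ vanishes as a Zariski form, and \eqref{eq:final} shows that $g_t^*\w_1=\w_0$ as Zariski forms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{lemma}\label{lem:qh}
Let $(A,\S)$ be locally quasi-homogeneous and coisotropic.
\begin{enumerate}
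\item A $1$-form is null if and only if it vanishes on the strata.
\item $\Lambda_p$ consists of the restrictions to $W_p$ of the $2$-forms, defined near $p$, that vanish on the strata.
\item A closed $2$-form that vanishes on the strata has a null primitive near each point of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $p\in A$ and a small ball $U$ as in Definition~\ref{def:qh}. The vector field $E=\sum w_jz_j\partial_{z_j}$ is tangent to the strata in $U$. The homotopy operator of the smooth homotopy $c_t$, $t\in[0,1]$, is
\[
H\eta=\int_0^1c_t^*(\iota_E\eta)\,\frac{dt}{t}.
\]
It satisfies $\eta=dH\eta+Hd\eta$ in positive degrees, and it preserves the property of vanishing on the strata. Since $E(p)=0$, every form in the image of $H$ vanishes at $p$. Therefore
\begin{equation}\label{eq:value}
\eta=dH\eta\quad\text{on }T_pM.
\end{equation}

Let $A'\subset A$ be the set of points near which $A$ coincides with a single stratum. It is dense, because the strata are locally closed and form a locally finite family. For $q\in A'$ we have $W_q=T_qX_q$. We make two observations.

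First, let $\beta$ be a $1$-form that vanishes on $W_q$ for all $q\in A'$. The function $\beta(E)$ vanishes on $A'\cap U$, hence on $A\cap U$. So $H\beta\in I$, and \eqref{eq:value} gives $\beta|_{W_p}=0$. As $p$ is arbitrary, $\beta$ vanishes as a Zariski form.

Second, let $\sigma$ be a $2$-form that vanishes on the strata, and let $\xi$ be the Hamiltonian vector field of some $f\in I$. Since $\xi(q)\in K_q\subset W_q$, the first observation applies to $\iota_\xi\sigma$. Hence $\sigma(K_q,W_q)=0$ for all $q\in A$.

If $\beta$ vanishes on the strata, then so does $d\beta$, and the two observations show that $\beta$ is null. The converse holds because $T_qX_q\subset W_q$. This proves (1), and with it one inclusion in (2). If a $2$-form $\sigma$ vanishes on the strata, then $H\sigma$ is null by (1). Now \eqref{eq:value} gives the other inclusion in (2). If $\sigma$ is also closed, then $\sigma=dH\sigma$, which gives (3).
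\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:qh}(1) and (3), a stratified diffeomorphism is admissible if and only if it pulls back $\w_1$ to $\w_0$ on every stratum. In particular, each of the two conditions of Theorem~\ref{thm:A} implies that $g$ is admissible.

If (2) holds, then Lemma~\ref{lem:qh}(2) allows us to apply Theorem~\ref{thm:B}. This gives (1) and the additional assertions. If (1) holds, then the family $\sigma_t$ constructed at the start of the proof of Theorem~\ref{thm:B} satisfies (a), (b), and (c).
\end{proof}

\section{Formal extensions for semialgebraic subspaces}\label{sec:formal}

In this section we prove Theorem~\ref{thm:D}. We use the following special case of the results of Bierstone and Milman on division and composition in the algebraic category.

\begin{thm}[\cite{BM}]\label{thm:BM}
Let $Y$ be a compact non-singular real algebraic set. Let $\Phi:Y\to\R^n$ and $b_1,\dots,b_r:Y\to\R$ be polynomial maps, and let $f\in C^\infty(Y)$. Suppose that for every $q\in\Phi(Y)$ there is $H_q\in C^\infty(\R^n)$ such that, at each point of $\Phi^{-1}(q)$, the Taylor series of $f-H_q\circ\Phi$ lies in the ideal generated by the Taylor series of the $b_j$. Then
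\[
f=H\circ\Phi+\sum b_jk_j
\]
for some $H\in C^\infty(\R^n)$ and $k_j\in C^\infty(Y)$.
\end{thm}

We also use the standard fact that a compact semialgebraic set is the image of a compact non-singular real algebraic set under a polynomial map. To see this, write the set as a finite union of sets $\{P_1\ge0,\dots,P_l\ge0\}$, as in \cite[Theorem~2.7.2]{BCR}. Each of these is the projection of the compact algebraic set $\{y_j^2=P_j(x)\}$. Resolve its singularities \cite{Hironaka}, treat its singular locus by induction on dimension, and multiply the resulting pieces by spheres to make their dimensions equal.

We call a function or a form \emph{flat} at a point if its Taylor series there is zero. Recall that semialgebraic sets are locally connected.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix $p\in A_0$, and work in a chart in $\R^n$ in which $A_0$ is semialgebraic. Let $F$ be an extension of $g$ to a ball around $p$, and write $F^*\w_1-\w_0=d\gamma$. Let $A$ be the intersection of $A_0$ with a smaller closed ball. By Proposition~\ref{prop:local}, it suffices to find a smooth function $H$ with $dH=\gamma$ along $A$ near $p$.

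Let $q\in A$. The closed form $F_q^*\w_1-\w_0$ is flat at $q$, so its radial primitive $\eta_q$ is flat at $q$. By Lemma~\ref{lem:ext}(4) and the Poincar\'e Lemma, there is a smooth function $h_q$ near $q$ such that
\begin{equation}\label{eq:formal}
\gamma=dh_q+\eta_q\qquad\text{along }A\text{ near }q.
\end{equation}

Write $A=\phi(N)$, with $N$ a compact non-singular real algebraic set and $\phi$ polynomial. By \eqref{eq:formal}, the form $d\phi^*\gamma$ vanishes at the points of $\phi^{-1}(q)$, for every $q$. So $\phi^*\gamma$ is closed. It vanishes as a Zariski form on $Z=\phi^{-1}(p)$, because $D\phi$ vanishes on $T^ZZ$. By Lemma~\ref{lem:sard}, at each point of $Z$ it has a unique germ of a primitive that vanishes on $Z$. These germs define a function $\psi$ near $Z$, with $d\psi=\phi^*\gamma$ and $\psi|_Z=0$.

Consider the compact algebraic set $P=\{(a,a')\in N\times N:\phi(a)=\phi(a')\}$. Its Zariski tangent vectors $(u,u')$ satisfy $D\phi(u)=D\phi(u')$. So the differential of $\psi(a)-\psi(a')$ vanishes as a Zariski form on $P$. By Lemma~\ref{lem:sard}, this function vanishes on a neighbourhood of $Z\times Z$ in $P$. By compactness, $p$ has a neighbourhood $U$ such that $\psi$ is defined on $\phi^{-1}(U)$ and is constant on each fiber of $\phi$ over $U$.

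For $q\in A\cap U$, add a constant to $h_q$ so that $h_q(q)$ is the value of $\psi$ on $\phi^{-1}(q)$. By \eqref{eq:formal}, the functions
\begin{equation}\label{eq:flat}
\psi-h_q\circ\phi\qquad\text{and}\qquad a\mapsto(\gamma-dh_q)_{\phi(a)}\in(\R^n)^*
\end{equation}
are then flat at every point of $\phi^{-1}(q)$.

We now encode the desired $1$-jet of $H$ in a single function. Let $\chi$ be a smooth function with compact support in $U$, equal to $1$ near $p$. Let $S^n=\{(v,w)\in\R^n\times\R:|v|^2+w^2=1\}$. On $Y=N\times S^n$, define $\Phi(a,v,w)=\phi(a)+v$ and
\[
f(a,v,w)=\bigl(\chi(\phi(a))+d\chi_{\phi(a)}(v)\bigr)\psi(a)+\chi(\phi(a))\,\gamma_{\phi(a)}(v),
\]
extended by zero where $\phi(a)\notin U$. Let the $b_j$ be the products $v_iv_l$.

We check the hypothesis of Theorem~\ref{thm:BM}. For $q\in A\cap U$, take $H_q=\chi h_q$ near $q$. For other $q$, take $H_q=0$. At points with $v\ne0$, the $b_j$ generate the unit ideal. At a point of $\Phi^{-1}(q)$ with $v=0$, we have $\phi(a)=q$. By Taylor's formula,
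\[
H_q\circ\Phi\equiv H_q(\phi(a))+(dH_q)_{\phi(a)}(v)\qquad\text{modulo the }b_j.
\]
If $q\in U$, then $f$ differs from the right-hand side by a smooth combination of the functions \eqref{eq:flat}, which is flat at the given point. If $q\notin U$, then $f$ vanishes near that point.

Thus $f=H\circ\Phi+\sum b_jk_j$ for some smooth $H$ and $k_j$. Differentiating with respect to $v$ at $(a,0,1)$ gives $dH_{\phi(a)}=\gamma_{\phi(a)}$ whenever $\phi(a)$ is close to $p$, as required. The last assertion of the theorem follows from Theorem~\ref{thm:C}.
\end{proof}

\section{Explicit examples}\label{sec:examples}

\subsection{Lagrangians with isolated singularities}

Let $(A_0,\S_0)$ be Lagrangian and locally quasi-homogeneous, and suppose that its non-open strata are finitely many points. It is tamely coisotropic by Lemma~\ref{lem:tame}. For each of these points $p$, let $\Lambda_p^\times\subset\Lambda_p$ be the set of forms whose kernel is exactly $K_p$. This set is defined by the non-vanishing of a Pfaffian, so it is open and has finitely many connected components. By Lemma~\ref{lem:qh}(2) and \eqref{eq:rank}, it contains $\w_0|_{W_p}$. It also contains $g^*\w_1|_{W_p}$ for every stratified diffeomorphism $g$ onto a Lagrangian $(A_1,\S_1)$.

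\begin{cor}\label{cor:isolated}
Such a map $g$ is isotopic, through stratified diffeomorphisms, to one that extends symplectically if and only if $g^*\w_1$ and $\w_0$ lie in the same component of $\Lambda_p^\times$ for every singular point $p$. The Lagrangians that are stratified diffeomorphic to $A_0$ have at most $\prod_p|\pi_0(\Lambda_p^\times)|$ germs of neighbourhoods, up to symplectomorphisms that match the Lagrangians.
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:qh}(2). Conversely, for each $p$ choose a smooth path in $\Lambda_p^\times$ from $\w_0$ to $g^*\w_1$. It differs from the straight segment by $\sum_ja_j(t)\,d\beta^j|_{W_p}$, where $a_j(0)=a_j(1)=0$ and the $\beta^j$ are null forms supported near $p$. Let $F$ be an extension of $g$ near $A_0$. Add all these corrections to $(1-t)\w_0+tF^*\w_1$, and cut off away from $A_0$. The resulting family satisfies condition (2) of Theorem~\ref{thm:A}, since its restriction to $W_q$ is zero at all the other points $q\in A_0$.

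For the second assertion, let $g$ and $g'$ be two such maps that determine the same components. By Lemma~\ref{lem:ext}(1), $g$ extends locally to ambient diffeomorphisms. So its image is locally quasi-homogeneous, and $g$ identifies the sets $\Lambda_p^\times$ with those of the image. Now apply the first assertion to $g'\circ g^{-1}$.
\end{proof}

\begin{example}\label{ex:planes}
In $(\R^{2n},\sum dx_i\wedge dy_i)$, consider the union of the Lagrangian planes
\[
P_1=\{y=0\},\qquad P_2=\{x=0\},\qquad P_3=\{x=y\}.
\]
Here $\Lambda_0$ consists of the forms $\sum B_{ij}\,dx_i\wedge dy_j$ with $B$ symmetric. So, at a triple point of this type, the condition of Corollary~\ref{cor:isolated} is an equality of signatures.
\end{example}

\subsection{The isotopy cannot be avoided}

\begin{example}\label{ex:lines}
Let $A_0=A_1=\{xy(x-y)=0\}\subset\R^2$, stratified by the origin and six rays. Let $g=\Id$, $\w_0=dx\wedge dy$, and $\w_1=e^x\,dx\wedge dy$. The two forms agree at the origin, and the other Zariski tangents are lines. So the hypotheses of \cite[Theorem~1]{KTZ} hold.

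Let $\G$ be any smooth extension of $g$. The components of $\G-\Id$ vanish on three lines through the origin, so their $2$-jets there are zero. Hence
\[
\G^*\w_1=\bigl(1+x+O(x^2+y^2)\bigr)\,dx\wedge dy\neq\w_0 .
\]
Thus $g$ does not extend symplectically. This settles the question raised after \cite[Theorem~1]{KTZ}.
\end{example}

\subsection{The hypotheses cannot be omitted}

\begin{example}[Tameness]\label{ex:sectors}
Take the planes of Example~\ref{ex:planes} in $(\R^4,\w_0)$. In each plane, draw four lines through the origin, and keep every second one of the eight closed sectors. Let $A$ be the union of these twelve sectors, stratified by the origin, the rays, and the open sectors. It is Lagrangian and smoothly locally trivial with conical fibers.

Inside the $40$-dimensional space of homogeneous quadratic vector fields on $\R^4$, consider three subspaces.
\begin{itemize}
\item $Q_1$ consists of the fields tangent to the three planes. Each plane imposes six conditions, so $\dim Q_1\ge22$.
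\item $Q_2$ consists of the fields that restrict on each plane to a linear function times the radial field. The quadratic polynomials that vanish on the three planes are the multiples of $x_1y_2-x_2y_1$, so $\dim Q_2\le3\cdot2+4=10$.
\item $Q_3$ consists of the Hamiltonian fields of homogeneous cubics that vanish on the three planes. The cubics that vanish on $P_1\cup P_2$ form a $12$-dimensional space, which restricts onto the $4$-dimensional space of cubics on $P_3$. So $\dim Q_3=8$.
\end{itemize}
Choose $\zeta\in Q_1\setminus(Q_2+Q_3)$, and restrict attention to a ball on which $\w_1=\w_0+d\iota_\zeta\w_0$ is symplectic. The form $\w_1$ vanishes on each plane and agrees with $\w_0$ at the origin. So $\w_1=\w_0$ as Zariski forms on $A$. We show that no diffeomorphism $\G$ of neighbourhoods satisfies both $\G(A)=A$ and $\G^*\w_1=\w_0$.

Such a map fixes the origin and permutes the rays, since their points are the boundary points of the surface $A\setminus\{0\}$. Its differential $L$ at the origin preserves $\w_0$ and permutes the rays in the same way. Therefore $\G\circ L^{-1}=\Id+\xi+O(|z|^3)$, where $\xi$ is a quadratic vector field tangent to the twelve lines. On each plane, the normal component of $\xi$ and the cubic $\det(z,\xi(z))$ vanish on four lines, hence identically. So $\xi\in Q_2$.

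The linear terms of the equation $(\G\circ L^{-1})^*\w_1=\w_0$ give $d\iota_{\xi+\zeta}\w_0=0$. So $\xi+\zeta$ is the Hamiltonian field of a homogeneous cubic. This field is tangent to the three Lagrangian planes, so the cubic vanishes on them. Thus $\zeta\in Q_2+Q_3$, a contradiction.

In particular, ``strongly coisotropic'' cannot be replaced by ``coisotropic'' in \cite[Theorem~1]{KTZ}.
\end{example}

\begin{example}[Quasi-homogeneity]\label{ex:curve}
Plane curves that are not quasi-homogeneous are known to carry symplectic moduli; cf.\ \cite{Giv}. Here is a direct verification for $A=\{(u^3,u^7+u^8):u\in\R\}$, stratified by the origin and the two branches. Let $\w_0=dx\wedge dy$, $\w_1=2\w_0$, and $g=\Id$. The subspace is tamely coisotropic, and $\sigma_t=(1+t)\w_0$ satisfies condition (2) of Theorem~\ref{thm:A}. We show that condition (1) fails.

Suppose that a diffeomorphism $\G$ preserves $A$ and satisfies $\G^*\w_0=c\,\w_0$ for a constant $c$. Its Taylor series at the origin induces an automorphism of the ring $\mathcal O=\R[[u^3,u^7+u^8]]$. This automorphism extends to the normalization $\R[[u]]$ as a substitution $u\mapsto au+\cdots$ with $a\neq0$. Comparing orders shows that $D_0\G$ is triangular with diagonal entries $a^3$ and $a^7$, so $c=a^{10}$.

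The orders of the elements of $\mathcal O$ form the semigroup generated by $3$ and $7$. Hence $u^{12}\R[[u]]\subset\mathcal O$ and $u^{11}\notin\mathcal O$. On the curve,
\[
S\coloneqq\int_0^uy\,dx=\tfrac3{10}\,xy-\tfrac3{110}\,u^{11}.
\]
Since $\G^*(y\,dx)-c\,y\,dx$ is exact near the origin, $\G^*S-cS\in\mathcal O$. This gives $c=a^{11}$. Therefore $c=1$, whereas $\G^*\w_1=\w_0$ would require $c=1/2$.
\end{example}

\begin{example}[Local connectedness]\label{ex:circles}
Let $C=\{0\}\cup\{1/k:k\ge1\}$, and let $b\ge0$ be a smooth function on $\R$ whose zero set is $C$. On the cylinder $S^1\times\R$, take
\[
A_0=A_1=S^1\times C,\qquad\w_0=d\theta\wedge dr,\qquad\w_1=(1+b(r))\,d\theta\wedge dr,
\]
and $g=\Id$. The subspace is coisotropic, and condition (2) of Theorem~\ref{thm:C} holds with $G=\Id$. Locally $\w_1-\w_0=d(\theta\,b(r)\,dr)$, so condition (1) holds by Proposition~\ref{prop:local}. However, a diffeomorphism of neighbourhoods that extends $g$ preserves the annulus $S^1\times[1/(k+1),1/k]$ for all large $k$, and the two forms give this annulus different areas.
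\end{example}

\end{document}
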